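\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\newcommand{\bdM}{\partial_M}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tri}{\ensuremath{(\triangle)}}

\title{Artin Groups with Totally Disconnected Morse Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which locally reducible Artin groups of FC type have totally disconnected Morse boundary. This class contains all right-angled Artin groups, all triangle-free Artin groups, and all even Artin groups of FC type. The answer is a finite condition on the defining graph. When it holds we identify the boundary up to homeomorphism, and when it fails we show that the boundary contains an arc. The arc is built from positive words, using the action on the Deligne cube complex. We also show that the condition implies total disconnectedness for every Artin group, and we give applications to stable subgroups and quasi-isometries.
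\end{abstract}

\maketitle

\section{Introduction}

The Gromov boundary of a hyperbolic group is totally disconnected exactly when the group is virtually free. For an arbitrary finitely generated group $G$, the role of the Gromov boundary is played by the Morse boundary $\bdM G$, a quasi-isometry invariant introduced by Charney--Sultan \cite{CS} and Cordes \cite{Cor}. Charney, Cordes, and Sisto \cite{CCS} proved that the Morse boundary of a right-angled Artin group is always totally disconnected. This leaves the problem of deciding which other Artin groups share the property. In this paper we solve that problem for a class of Artin groups in which both behaviors occur.

Let $\Gamma$ be a finite simplicial graph with vertex set $S$ and edge labels $m_{st}\geq2$, and let $A$ be its Artin group. Non-adjacent generators satisfy no relation. Call an edge \emph{large} if its label is at least $3$. We consider the following condition.
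\begin{center}
\tri\qquad No triangle of $\Gamma$ contains two large edges.
\end{center}
Equivalently, $A$ has FC type and is locally reducible in the sense of \cite{Cha}. The condition holds for right-angled Artin groups, triangle-free Artin groups, and even Artin groups of FC type.

A subset of $S$ is \emph{spherical} if it generates a finite subgroup of the Coxeter group. It is \emph{reducible} if it has a partition into two non-empty parts with every vertex of one joined to every vertex of the other by an edge labeled $2$.

\begin{definition}
A subset of $S$ is \emph{wide} if it is empty or lies in a spherical or reducible set with at least two elements. An \emph{atom} is a set $\Lambda\subset S$ with at least two elements such that $\Lambda$ is not wide, and $\Lambda-F$ spans a connected subgraph for every wide set $F$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ satisfies \tri\ and has at least two vertices. Then exactly one of the following holds.
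\begin{enumerate}
\item $S$ is wide, and $\bdM A$ is empty.
\item $\Gamma$ has no edges, and $\bdM A$ is a Cantor space.
\item $S$ is not wide, $\Gamma$ has an edge but no atom, and $\bdM A$ is an $\omega$-Cantor space.
\item $\Gamma$ has an atom, and $\bdM A$ contains an arc.
\end{enumerate}
In particular, $\bdM A$ is totally disconnected if and only if $\Gamma$ has no atom.
\end{theorem}

For example, if $\Gamma$ is a cycle of length at least four, then $\bdM A$ is totally disconnected exactly when two consecutive edges are labeled $2$.

The closest earlier results are the following.
\begin{enumerate}
\item For right-angled Artin groups, Theorem \ref{thm:main} is due to Charney, Cordes, and Sisto \cite{CCS}. Case (4) does not occur there.
\item For groups that split, Karrer \cite{Kar} and Fioravanti--Karrer \cite{FK} give combination theorems for total disconnectedness.
\item For right-angled Coxeter groups, Charney--Sultan \cite{CS} and Behrstock \cite{Beh} give examples whose Morse boundaries are not totally disconnected. Cordes and Levcovitz \cite{CL} give connectivity criteria for Morse boundaries of Coxeter groups, in terms of paths avoiding wide subgraphs. Our definition of an atom is analogous to their wide-avoidance condition.
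\end{enumerate}
The main new content here is case (4). It does not follow from the Coxeter case, since the Coxeter group of a right-angled pentagon has a circle as its boundary while the corresponding Artin group falls under case (3).

\subsection{Methodology}

One direction of Theorem \ref{thm:main} needs no hypothesis on $\Gamma$. Its proof is a relative version of the separation arguments in \cite{CCS,Kar,FK}.

\begin{theorem}\label{thm:disconnected}
If $\Gamma$ is any labeled graph with no atom, then $\bdM A$ is totally disconnected.
\end{theorem}

For the other direction we work with positive words, which are always geodesic. We single out finite words called \emph{barriers}, and show that a ray containing barriers at bounded intervals is Morse. Using hyperplanes in the Deligne complex, we then show that a ray with no barrier has one of two defects. Either its letters eventually lie in a wide set, or it eventually follows the fixed set of a conjugate of a generator.

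Given an atom, we push paths in the Cayley graph forward by positive words so as to correct any one defect. There are only countably many defects, and K\"onig's lemma turns this into a bounded procedure that creates barriers everywhere along a path. Iterating the procedure produces the arc. Pushing a path off a wide set is modeled on the use of connected dominating subgraphs by Meier and VanWyk \cite{MV}, and the resulting pictures resemble the filters of Mihalik, Ruane, and Tschantz \cite{MRT}. Pushing a path off a fixed set needs an extra move, which is available only along large edges.

\subsection{Outline of the paper}

Section \ref{sec:back} collects background. In Section \ref{sec:positive} we introduce barriers, and in Section \ref{sec:nobarrier} we describe the words that have none. Section \ref{sec:arc} constructs the arc. In Section \ref{sec:noatom} we treat graphs without atoms and prove both theorems. Section \ref{sec:app} contains applications, and Section \ref{sec:discuss} discusses the Artin groups not covered by Theorem \ref{thm:main}.

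\section{Background}\label{sec:back}

\subsection{Artin groups}

Write $[st]_j$ for the alternating word $sts\cdots$ of length $j$. The group $A$ is generated by $S$, with a relation $[st]_m=[ts]_m$ for each edge $\{s,t\}$ labeled $m$. The Coxeter group $W$ is obtained by adding the relations $s^2=1$. For $T\subset S$, let $A_T$ and $W_T$ be the subgroups generated by $T$. Conjugates of the groups $A_T$ are called \emph{parabolic}.

Let $\Lk t$ be the set of neighbors of $t$, and let $\St t=\{t\}\cup\Lk t$. Let $T^\perp$ be the set of vertices joined to every element of $T$ by an edge labeled $2$. We use the following results.
\begin{enumerate}
\item[(A1)] $A_T$ is the Artin group of the subgraph spanned by $T$, and $A_T\cap A_{T'}=A_{T\cap T'}$ \cite{Lek}.
\item[(A2)] A geodesic word representing an element of $A_T$ uses only letters of $T$ and their inverses \cite{CP}.
\item[(A3)] Positive words that are equal in $A$ are equal in the Artin monoid \cite{Par}.
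\item[(A4)] A parabolic subgroup contained in $A_T$ is conjugate in $A_T$ to $A_{T'}$ for some $T'\subset T$ \cite{BP}. In particular, descending chains of parabolic subgroups stabilize.
\item[(A5)] If $A$ has \emph{FC type}, meaning that every clique is spherical, then the intersection of two spherical parabolic subgroups is a spherical parabolic subgroup \cite{MW}.
\item[(A6)] If $\{s,t\}$ is a large edge, then $s^at^bs^ct^d\neq1$ for all non-zero $a,b,c,d$ \cite[Lemma 6]{AS}.
\end{enumerate}
The exponent sum homomorphism $A\to\mathbb Z$ shows that positive words are geodesic. By (A2), a positive word lies in $A_T$ only if all its letters lie in $T$.

Suppose that \tri\ holds. If $e=\{s,t\}$ is a large edge, then $\Lk s\cap\Lk t=e^\perp$. The large edges in a clique $T$ are disjoint, so $A_T$ is a direct product of cyclic groups and groups $A_e$. Hence $A$ has FC type.

We record two consequences of positivity.

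\begin{lemma}\label{lem:positive}
Let $b$ be a positive word and let $c\in S$.
\begin{enumerate}
\item If $c^{-i}bc^{j}\in A_{S-c}$, then $i\geq j$.
\item If $\{c,t\}$ is a large edge and $c^{-i}bc^{j}=t^k$ with $k\neq0$, then $i\geq0\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any word, say that a letter $s^{\pm1}$ following the prefix $u$ \emph{crosses} the reflection $usu^{-1}\in W$, with sign $\pm1$. The signed number of crossings of a given reflection depends only on the element of $A$ represented. Indeed, the two sides of a defining relation cross the same $m$ reflections once each.

For (1), count the crossings of reflections outside $W_{S-c}$. The total is zero for the element $z=c^{-i}bc^j$ of $A_{S-c}$. The first syllable contributes $-i$. The last syllable crosses $zcz^{-1}\notin W_{S-c}$ and contributes $j$. The contribution of $b$ is non-negative, so $i\geq j$.

For (2), the word $c^it^kc^{-j}$ represents $b$ and has signed crossing number $k$ with $c^itc^{-i}$. Thus $k>0$. If $i<0$, then for large $N$ the positive words $t^kc^{N-j}$ and $c^{-i}bc^N$ are equal in $A$ and have different first letters. No defining relation applies to the first word, which contradicts (A3). Hence $i\geq0$, and symmetrically $j\leq0$.
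\end{proof}

\subsection{The Deligne complex}\label{subsec:deligne}

Assume \tri. The Deligne cube complex $X$ has a vertex for each coset $gA_T$, where $T$ is a possibly empty clique. Its cubes are the intervals in the inclusion order. Since $A$ has FC type, $X$ is $\operatorname{CAT}(0)$ by Charney--Davis \cite{CD}.

The edge from $gA_T$ to $gA_{T\cup\{t\}}$ has \emph{type} $t$, as does its dual hyperplane. This edge is parallel to the edge from $gA_\emptyset$ to $gA_{\{t\}}$. It follows that the hyperplanes of type $t$ correspond to the cosets $gA_{\Lk t}$, and we identify them with these cosets. From the description of the squares, two hyperplanes cross if and only if their types are adjacent and their cosets intersect.

The hyperplanes of type $t$ are pairwise disjoint. Their dual tree $\T_t$ is the Bass--Serre tree of
\[
A=A_{\St t}*_{A_{\Lk t}}A_{S-t}.
\]
We call its vertices $gA_{\St t}$ \emph{inner} and its vertices $gA_{S-t}$ \emph{outer}. The vertex $gA_T$ of $X$ projects to $gA_{\St t}$ if $t\in T$, and to $gA_{S-t}$ otherwise.

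\begin{lemma}\label{lem:grid}
Let $e=\{s,t\}$ be a large edge. Two hyperplanes incident to a common inner vertex of $\T_s$ cannot both cross two hyperplanes incident to a common inner vertex of $\T_t$. Consequently, three nested hyperplanes of type $s$ cannot all cross three nested hyperplanes of type $t$.
\end{lemma}

\begin{proof}
Suppose that two such pairs cross. The two inner vertices then intersect in a coset of $A_e\times A_{e^\perp}$, which we translate to the subgroup itself. The four hyperplanes meet this subgroup in two distinct cosets of $\langle s\rangle\times A_{e^\perp}$ and two distinct cosets of $\langle t\rangle\times A_{e^\perp}$, and each coset of the first pair meets each coset of the second. Projecting to $A_e$ gives a relation forbidden by (A6).

For the last statement, a hyperplane crossing two nested hyperplanes crosses all those between them. Moreover, a segment of length three in either tree has an inner vertex in its interior.
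\end{proof}

\subsection{The Morse boundary}

A geodesic is \emph{$N$-Morse} if every $(K,C)$-quasi-geodesic with endpoints on it stays within distance $N(K,C)$ of it. The \emph{stratum} $\bdM^NA$ is the set of asymptotic classes of $N$-Morse rays based at $1$ in the Cayley graph, with the quotient of the compact-open topology. The Morse boundary $\bdM A$ is the direct limit of the strata, and $A$ acts on it by homeomorphisms. We need the following standard facts \cite{Cor,CH,CCS}.
\begin{enumerate}
\item[(M1)] A geodesic whose endpoints are within $r$ of an $N$-Morse geodesic is Morse, with gauge depending only on $N$ and $r$. Limits of uniformly Morse geodesics are Morse.
\item[(M2)] A geodesic triangle with two $N$-Morse sides is slim, with constant depending only on $N$. Two Morse rays that come boundedly close at arbitrarily large times are asymptotic.
\item[(M3)] If a ray from $1$ is asymptotic to an $N$-Morse ray from $1$, then the distance between them is bounded in terms of $N$.
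\item[(M4)] Each stratum is Hausdorff and embeds topologically in $\bdM A$.
\end{enumerate}

An \emph{$\omega$-Cantor space} is the direct limit of an increasing sequence of Cantor spaces, each having empty interior in the next. All such spaces are homeomorphic \cite{CCS}.

\begin{theorem}[{\cite[Theorem 1.4]{CCS}}]\label{thm:ccs}
Let $G$ be finitely generated. Suppose that $\bdM G$ is totally disconnected and $\sigma$-compact, and contains a Cantor space. Then $\bdM G$ is a Cantor space if $G$ is hyperbolic, and an $\omega$-Cantor space otherwise.
\end{theorem}

\section{Positive Words and Barriers}\label{sec:positive}

We assume \tri\ throughout Sections \ref{sec:positive}--\ref{sec:arc}. For a positive word $s_1s_2\cdots$, we write $u_n=s_1\cdots s_n$.

\subsection{The path of a positive word}

Define cliques $T_n$ and vertices $p_n$ of $X$ by
\[
T_0=\emptyset,\qquad T_n=\{s_n\}\cup(T_{n-1}\cap\Lk s_n),\qquad p_n=u_nA_{T_n}.
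\]
Thus $t\in T_n$ exactly when the last letter of $u_n$ outside $\Lk t$ exists and equals $t$.

\begin{lemma}\label{lem:monotone}
The images of $p_{n-1}$ and $p_n$ in $\T_t$ agree unless $t$ belongs to exactly one of $T_{n-1}$ and $T_n$. In that case they are joined by the edge $u_{n-1}A_{\Lk t}$. The edges crossed in this way form a geodesic in $\T_t$.
\end{lemma}

\begin{proof}
If $t$ belongs to both cliques then $s_n\in\St t$, and if it belongs to neither then $s_n\neq t$. In both cases the images agree. Otherwise $s_n\notin\Lk t$, and the two images are $u_{n-1}A_{\St t}$ and $u_{n-1}A_{S-t}$. The edges crossed at times $i<j$ are distinct, because the positive word $s_i\cdots s_{j-1}$ has a letter outside $\Lk t$.
\end{proof}

Consider the indices $n$ with $s_n\notin\Lk t$. If $i<j$ are consecutive such indices and exactly one of $s_i,s_j$ equals $t$, we call $j$ a \emph{$t$-switch}. An edge of $\T_t$ is crossed at every $t$-switch, and every crossing except possibly the first occurs at a $t$-switch. A switch of a subword is also a switch of the whole word.

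\subsection{Barriers}

\begin{definition}
A finite positive word is a \emph{barrier} of type $t$ if it has $t$-switches $i<j$ such that
\[
A_{\Lk t}\cap vA_{\Lk t}v^{-1}=1,\qquad\text{where }v=s_i\cdots s_{j-1}.
\]
The \emph{walls} of the barrier are the cosets $u_{i-1}A_{\Lk t}$ and $u_{j-1}A_{\Lk t}$.
\end{definition}

A finite positive word containing a barrier is itself a barrier. We will use two observations.
\begin{enumerate}
\item[(B1)] For each $D$, only finitely many points of the first wall lie within $D$ of the second.
\end{enumerate}
Indeed, if $h,h'\in A_{\Lk t}$ and $hz,h'z\in vA_{\Lk t}$, then $h=h'$. So there is at most one such point for each $z$ of length at most $D$.
\begin{enumerate}
\item[(B2)] Suppose that the edges $gA_{\Lk t}$ and $g'A_{\Lk t}$ are incident to vertices $\nu$ and $\nu'$ of $\T_t$. Then an edge path from $g$ to $g'$ in the Cayley graph meets the cosets corresponding to all edges of $[\nu,\nu']$, and its first visits to them occur in order.
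\end{enumerate}
This holds because $h\mapsto hA_{\Lk t}$ sends adjacent vertices of the Cayley graph to edges of $\T_t$ with a common endpoint. Note that $u_nA_{\Lk t}$ is incident to the image of $p_n$.

The next argument is of a standard kind; compare \cite{DMS}.

\begin{prop}\label{prop:morse}
For every $L$ there is a gauge $N$ with the following property. If every subword of length $L$ of an infinite positive word is a barrier, then the ray $\gamma$ spelled by that word is $N$-Morse.
\end{prop}

\begin{proof}
By taming quasi-geodesics \cite[Lemma III.H.1.11]{BH}, it suffices to consider edge paths $\beta$ with endpoints on $\gamma$ in which each subpath, with endpoints $y$ and $y'$, has length at most $Kd(y,y')+C$. Put $D=2KL|S|$. There are finitely many barriers of length $L$. So by (B1) there is an integer $r\geq1$, independent of $\gamma$, such that for each such barrier along $\gamma$, points of the first wall at distance at least $r$ from $\gamma$ are at distance at least $D$ from the second wall.

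Let $\beta'$ be a subpath of $\beta$ staying at distance at least $r$ from $\gamma$, with endpoints at distance exactly $r$ from $u_a$ and $u_b$, where $a\leq b$. Add two geodesics of length $r$ to obtain a path from $u_a$ to $u_b$. The word $s_{a+1}\cdots s_b$ contains
\[
k\geq\frac1{|S|}\Big(\frac{b-a}{L}-1\Big)
\]
disjoint barriers of length $L$ and of a common type. By (B2), the extended path has $k$ edge-disjoint subpaths, each joining the two walls of one of these barriers. At least $k-2r$ of them lie in $\beta'$. Therefore
\[
(k-2r)D\leq\operatorname{length}(\beta')\leq K(b-a+2r)+C.
\]
By the choice of $D$, this bounds $b-a$, and hence the length of $\beta'$, in terms of $K$, $C$, and $L$.
\end{proof}

\begin{lemma}\label{lem:distinct}
Let $w$ and $w'$ be infinite positive words. Suppose that $w$ contains a barrier of type $t$, neither of whose walls is crossed by the path of $w'$ in $\T_t$. Then the rays spelled by $w$ and $w'$ are not asymptotic.
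\end{lemma}

\begin{proof}
By (B2), any path from a sufficiently late point of the first ray to the second ray meets both walls. By (B1), the lengths of such paths tend to infinity.
\end{proof}

\section{Words Without Barriers}\label{sec:nobarrier}

Let $x$ be a conjugate of a generator. We say that $q\in S$ is \emph{$x$-admissible at $g\in A$} if $g^{-1}xg\in A_T$ for some clique $T$ containing $q$.

\begin{prop}\label{prop:dichotomy}
Let $w=s_1s_2\cdots$ be an infinite positive word containing no barrier, and let $U$ be the set of letters occurring infinitely often in $w$. Suppose that $|U|\geq2$ and that $U$ is not wide. Then there is a conjugate $x$ of a generator such that $s_n$ is $x$-admissible at $u_{n-1}$ for all large $n$.
\end{prop}

Deleting a prefix of $w$ only conjugates $x$, so in the rest of this section we assume that all letters of $w$ lie in $U$. Let $U_0$ be the set of $c\in U$ with $U\subset\St c$, and let $U_1=U-U_0$. The set $U_1$ is non-empty, since $U$ is not a clique.

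The path $(p_n)$ crosses infinitely many hyperplanes of each type in $U_1$. For $c\in U_0$ it eventually projects to the inner vertex $A_{\St c}$ of $\T_c$. For $q\notin U$ it always projects to the outer vertex $A_{S-q}$ of $\T_q$.

\begin{lemma}\label{lem:connected}
Every $c\in U_0$ is joined to $U_1$ by a large edge. Any two elements of $U_1$ are joined by a sequence in $U_1$ whose consecutive terms are non-adjacent or span a large edge.
\end{lemma}

\begin{proof}
Join two distinct elements of $U$ if they are non-adjacent or span a large edge. The resulting graph $\Theta$ is connected, because $U$ is not reducible. If a large edge $e$ had both ends in $U_0$, then $U$ would lie in the wide set $e\cup e^\perp$. Hence the $\Theta$-neighbors of $c\in U_0$ lie in $U_1$ and are joined to $c$ by large edges. By \tri\ they are pairwise non-adjacent in $\Gamma$, and so pairwise adjacent in $\Theta$. Deleting $U_0$ therefore leaves $\Theta$ connected.
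\end{proof}

\begin{lemma}\label{lem:preserve}
For all sufficiently large $n_0$ and every $n>n_0$, some non-trivial element of $A$ preserves every hyperplane separating $p_{n_0}$ from $p_n$, together with its two half-spaces.
\end{lemma}

\begin{proof}
In this proof we consider only hyperplanes crossed by $(p_n)$. Each is crossed once, by Lemma \ref{lem:monotone}. Let $H^+$ be the half-space of $H$ that contains $p_n$ for large $n$, and write $H<J$ if $H^+\supsetneq J^+$. If $H$ is crossed before $J$, then either $H<J$ or $H$ crosses $J$.

For $t,q\in U_1$, write $t\to q$ if all but finitely many hyperplanes $H$ of type $t$ satisfy $H<J$ for some $J$ of type $q$. In that case $H<J$ for all later $J$ of type $q$ as well, so the relation is transitive. It holds when $t$ and $q$ are equal or non-adjacent, since hyperplanes of these types do not cross. It also holds when $\{t,q\}$ is a large edge. Indeed, an exceptional $H$ crosses all late hyperplanes of type $q$, and Lemma \ref{lem:grid} allows at most two such $H$. By Lemma \ref{lem:connected}, $t\to q$ for all $t,q\in U_1$.

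Fix $t\in U_1$ and a sufficiently late hyperplane $H$ of type $t$. If $n_0$ is large enough and $n>n_0$, we obtain a hyperplane $H'$ of type $t$ such that $H<J<H'$ for every $J$ separating $p_{n_0}$ from $p_n$. Since $w$ contains no barrier, some $z\neq1$ stabilizes both $H$ and $H'$. It permutes the finitely many hyperplanes between them, preserving type and nesting, so it preserves each one. It cannot exchange half-spaces, since it takes inner vertices to inner vertices.
\end{proof}

Fix such an $n_0$, large enough that $U_0\subset T_{n_0}$. Call a hyperplane \emph{$n$-transverse} if it crosses every hyperplane separating $p_{n_0}$ from $p_n$. If $J$ is $n$-transverse and $J'$ separates $J$ from both $p_{n_0}$ and $p_n$, then $J'$ is also $n$-transverse.

\begin{lemma}\label{lem:cone}
For all large $n$, no hyperplane with type in $U_0$ is $n$-transverse.
\end{lemma}

\begin{proof}
Fix $c\in U_0$ and a large edge $e=\{c,t\}$ with $t\in U_1$. Suppose that some hyperplane of type $c$ is $n$-transverse. By the preceding remark we may take it to be incident to the vertex $A_{\St c}$ of $\T_c$. It is then a coset $hA_{\Lk c}$ with $h\in A_{\St c}$.

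Let $g_1,g_2,\dots$ be the prefixes $u_{i-1}$, where $i$ runs in order over the $t$-switches in $(n_0,n]$. Each $g_jA_{\Lk t}$ meets $hA_{\Lk c}$. Since $g_j\in A_{\St c}$ and
\[
A_{\Lk t}\cap A_{\St c}=\langle c\rangle\times A_{e^\perp},
\]
there are integers $a_j$ with $g_jc^{a_j}\in hA_{\Lk c}$. Let $b_j$ be the subword of $w$ from $g_j$ to $g_{j+1}$. Then $c^{-a_j}b_jc^{a_{j+1}}\in A_{\Lk c}$, so $a_j\geq a_{j+1}$ by Lemma \ref{lem:positive}(1).

Every second word $b_j$ begins with $t$. Such a word has its letters in $\St t\cap\St c=e\cup e^\perp$, and so
\[
c^{-a_j}b_jc^{a_{j+1}}\in\langle t\rangle\times A_{e^\perp}.
\]
Project this to $A_e$. The resulting power of $t$ is non-trivial, because the projection of $b_j$ is a positive word containing $t$. Lemma \ref{lem:positive}(2) now gives $a_j\geq0\geq a_{j+1}$.

If $b_j$ and $b_k$ both begin with $t$ and $j<k$, it follows that $a_{j+1}=a_k=0$. The subword from $g_{j+1}$ to $g_k$ then lies in $A_{\Lk c}$, so it does not contain $c$. But $c$ occurs infinitely often in $w$, so for large $n$ we can choose $j$ and $k$ such that it does.
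\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
Take $n$ large enough for Lemma \ref{lem:cone}, and such that at least three hyperplanes of each type in $U_1$ separate $p=p_{n_0}$ from $p_n$. Let $z\neq1$ be given by Lemma \ref{lem:preserve}. We claim that $zp=p$.

Suppose that a hyperplane $J$ separates $p$ from $zp$. The hyperplanes separating $p$ from $p_n$ have $z$-invariant half-spaces, so $J$ is not one of them. They are also exactly the hyperplanes separating $zp$ from $zp_n$. Thus $J$ separates $\{p,p_n\}$ from $\{zp,zp_n\}$, and $J$ is $n$-transverse. Its type $q$ is therefore adjacent to every element of $U_1$. In particular $q\notin U_1$, and $q\notin U_0$ by Lemma \ref{lem:cone}.

If $q$ were not adjacent to some $c\in U_0$, then $J$ would project to an outer vertex of $\T_c$. Some hyperplane of type $c$ would then separate $J$ from $p$ and $p_n$, contrary to Lemma \ref{lem:cone}. So $q$ is adjacent to all of $U$. As $U$ is not wide, there is a large edge $\{q,t\}$ with $t\in U$. By Lemma \ref{lem:connected} and \tri, we have $t\in U_1$.

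The images of $p$ and $zp$ in $\T_q$ are distinct outer vertices. The segment between them contains two edges at a common inner vertex, and both are $n$-transverse by the argument given for $J$. They cross three consecutive hyperplanes of type $t$, which contradicts Lemma \ref{lem:grid}. This proves the claim.

A vertex is determined by the set of hyperplanes separating it from $p$. Hence $z$ fixes $p_k$ for $n_0\leq k\leq n$, and the groups
\[
P_n=\bigcap_{k=n_0}^nu_kA_{T_k}u_k^{-1}
\]
are all non-trivial. By (A5) and (A4), they are parabolic and eventually constant. Their intersection therefore contains a conjugate $x$ of a generator. Since $s_k\in T_k$, we have $u_{k-1}^{-1}xu_{k-1}\in A_{T_k}$ for all $k>n_0$, as required.
\end{proof}

We finish by describing the admissible letters. Fix $x$ and $g$, and put $y=g^{-1}xg$. If $y\in A_T$ for a clique $T$, then by (A4) it is conjugate in $A_T$ to a generator, and so lies in a single direct factor of $A_T$. Using (A1), exactly one of the following holds. In each case we also define a set $F_x(g)$.
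\begin{itemize}
\item \emph{Rank zero:} $y$ lies in no $A_T$ with $T$ a clique. No letter is admissible. Put $F_x(g)=\emptyset$.
\item \emph{Rank one:} $y=s\in S$. The admissible letters are those of $\St s$. Put $F_x(g)=\{s\}\cup\{s\}^\perp$.
\item \emph{Rank two:} $y\in A_e-S$ for a unique large edge $e$. The admissible letters are those of $e\cup e^\perp$. Put $F_x(g)=e\cup e^\perp$.
\end{itemize}
The set $F_x(g)$ is wide unless it consists of an isolated vertex of $\Gamma$. If $y=s$ and $\{s,t\}$ is large, then $gt$ has rank two, since $t^{-1}st\notin S$ by (A3).

\section{Constructing an Arc from an Atom}\label{sec:arc}

Fix an atom $\Lambda$. All paths and words in this section use only letters of $\Lambda$.

\begin{lemma}\label{lem:dominate}
If $F$ is wide, then every $q\in\Lambda$ has a neighbor in $\Lambda-F$.
\end{lemma}

\begin{proof}
If $q\in F$, this holds because $\Lambda-F$ is non-empty and $\Lambda-(F-q)$ is connected. Suppose that it fails for some $q\notin F$. Then $\Lambda-F=\{q\}$, and by the first case $\Lambda\subset\St q$. Since $\Lambda$ is not wide, it contains a large edge $e=\{q,c\}$. Every neighbor of $c$ in $\Lambda$ lies in the wide set $e\cup e^\perp$, contrary to the first case.
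\end{proof}

\subsection{Pushing paths}

A \emph{chain} is an edge path in the Cayley graph of $A_\Lambda$, either bi-infinite or of finite positive length. Different visits to the same group element count as different vertices of the chain. A \emph{push} replaces a chain by a new one, each vertex of which has a \emph{parent} in the old chain and is obtained from it by appending a specified non-empty positive word. We write such a vertex as $\text{parent}\cdot\text{word}$.

To define a push, first choose a \emph{bridge} for each edge $\{g,gs\}$ of the chain. A bridge has a \emph{direction} $t\in\Lambda\cap\Lk s$ and is a path from $g\cdot t$ to $gs\cdot t$. Put $m=m_{st}$. The \emph{standard bridge} is
\[
g\cdot[ts]_1,\ \dots,\ g\cdot[ts]_{m-1},\quad gs\cdot[ts]_{m-1},\ \dots,\ gs\cdot[ts]_1.
\]
When $m\geq3$ we may instead use the \emph{twisted bridge}
\[
g\cdot t,\ g\cdot t[ts]_1,\ \dots,\ g\cdot t[ts]_m,\quad g\cdot[st]_m,\ \dots,\ g\cdot[st]_3,\quad gs\cdot t.
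\]
These are edge paths because $\Delta=[st]_m=[ts]_m$ satisfies $t\Delta\in\{\Delta s,\Delta t\}$.

Next choose a \emph{fan} at each interior vertex $v$ of the chain. It is specified by an embedded path in $\Lambda$ between the directions of the two bridges at $v$. Each edge $\{a,b\}$ of that path, with label $m$, contributes
\[
v\cdot[ab]_1,\ \dots,\ v\cdot[ab]_m,\quad v\cdot[ba]_{m-1},\ \dots,\ v\cdot[ba]_1.
\]
If the two directions agree, the fan is a single vertex.

The new chain is the concatenation of the bridges and fans. The children of each vertex form a non-empty run of consecutive vertices. The number of children and the lengths of their words are bounded in terms of $\Gamma$.

Call $hqh^{-1}$ the \emph{class} of the edge $\{h,hq\}$, where $q\in S$. The purpose of the twisted bridge is the following property.

\begin{lemma}\label{lem:twisted}
No edge of a twisted bridge for $\{g,gs\}$ has class $gsg^{-1}$.
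\end{lemma}

\begin{proof}
Assume $g=1$. The $m$ letters of $[st]_m$ cross distinct reflections of $W$, the first being $s$. This deals with the edges between $\Delta$ and $st$. The edge between $t\Delta$ and $\Delta$ has class $t$. The $m$ edges between $t$ and $t\Delta$ also cross distinct reflections, and the one crossing $s$ is $\{t^2,t^2s\}$. Its class is $t^2st^{-2}$, which differs from $s$ by (A3).
\end{proof}

\subsection{Creating barriers}

Let $F$ be wide. By Lemma \ref{lem:dominate} and the definition of an atom, every chain has a push using standard bridges in which all directions and all fan paths lie in $\Lambda-F$. Every appended word then begins with a letter outside $F$. The next lemma deals with the second defect.

\begin{lemma}\label{lem:escape}
Let $x$ be a conjugate of a generator. Every chain has two successive pushes such that, along the word leading from any vertex to any of its grandchildren, some letter is not $x$-admissible at the point where it is read.
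\end{lemma}

\begin{proof}
We describe one push and apply it twice. Write $F(g)=F_x(g)\cap\Lambda$, which is wide. For an edge $\{g,gq\}$ of the chain, put $y=g^{-1}xg$. The letter $q$ is admissible at $g$ if and only if it is admissible at $gq$. If it is admissible, then one of Cases 1--3 below applies. All directions exist by Lemma \ref{lem:dominate}.

\textbf{Case 1:} $y=q$. Then $F(g)=F(gq)$. Choose a direction outside this set. It spans a large edge with $q$, and we use the twisted bridge. In all other cases we use the standard bridge.

\textbf{Case 2:} $y\neq q$, and $y\in A_e$ for a large edge $e=\{s,q\}$. Such an edge is unique. Choose a direction $t\notin e\cup e^\perp$ depending only on the pair $(e,q)$. Since $t$ is adjacent to $q$, it does not lie in $\St s$. Each of $y$ and $q^{-1}yq$ either equals $s$ or lies in $A_e-S$. So $t$ is inadmissible at both $g$ and $gq$.

\textbf{Case 3:} $y\in A_T$ for a clique $T$ with $q\in T^\perp$. Then $F(g)=F(gq)$, and we choose a direction outside this set.

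\textbf{Case 4:} $q$ is inadmissible. Then at least one of $g$ and $gq$ has rank zero. Otherwise $y$ and $q^{-1}yq$ would both lie in $A_{S-q}-A_{\Lk q}$, contradicting the normal form theorem for $A_{\St q}*_{A_{\Lk q}}A_{S-q}$. Thus $F(g)\cup F(gq)$ is wide, and we choose a direction outside it.

At each vertex $v$ the chosen directions lie outside $F(v)$. We take the fan at $v$ along a path in $\Lambda-F(v)$. This defines the push.

Say that a child \emph{survives} if every letter of its word is admissible where it is read. Vertices of rank zero or two have no surviving children, since all their words begin with an inadmissible letter.

Let $v$ have rank one, with $v^{-1}xv=s$, and consider a surviving child on a fan or a standard bridge. Its word begins with a letter $t\notin F(v)$, so $e=\{s,t\}$ is large and $vt$ has rank two. If the word has a second letter $t'$, then $t'\notin e$ by construction, and so $t'\in e^\perp$. In that case $m_{tt'}=2$, the word is $tt'$, and the child again has rank two. The endpoints of a twisted bridge also have rank two. Hence every survivor of rank one is an interior vertex of a twisted bridge.

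Let $v'$ be such a survivor, let $e$ be the large edge used for its bridge, and put $s'=v'^{-1}xv'\in e$. By Lemma \ref{lem:twisted}, neither edge of the new chain at $v'$ is labeled $s'$. So both are labeled by the other element $q$ of $e$. In the second push both edges fall under Case 2 with the pair $(e,q)$. They receive the same inadmissible direction, the fan at $v'$ is a single vertex, and no child of $v'$ survives. Thus no survivor of the first push has a surviving child.
\end{proof}

\begin{lemma}\label{lem:finite}
Every finite chain has a finite sequence of pushes after which the word leading from any original vertex to any of its final descendants is a barrier.
\end{lemma}

\begin{proof}
Perform an infinite sequence of pushes that includes, infinitely often, the push off each wide set and the pair of pushes of Lemma \ref{lem:escape} for each of the countably many conjugates of generators.

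Consider the word spelled by an infinite line of descent, and let $U$ be the set of letters occurring infinitely often in it. Then $U$ is not wide. In particular $|U|\geq2$, since single vertices of $\Lambda$ are wide. The conclusion of Proposition \ref{prop:dichotomy}, translated to the starting vertex, fails for every $x$. So the word contains a barrier. Each generation is finite, and the lemma follows from K\"onig's lemma.
\end{proof}

\begin{prop}\label{prop:uniform}
There is $M$ such that every bi-infinite chain has a sequence of $M$ pushes after which the word leading from any original vertex to any of its final descendants is a barrier.
\end{prop}

\begin{proof}
Pushes of edge-disjoint subchains extend to a push of the whole chain, by choosing the remaining bridges and fans arbitrarily. The pushed subchains are again edge-disjoint. Interior vertices of the subchains acquire no additional children, and their children are again interior. The same therefore holds for sequences of pushes.

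Let the chain be $(v_i)_{i\in\mathbb Z}$. Up to translation there are finitely many subchains $(v_{2i-1},v_{2i},v_{2i+1})$. Applying Lemma \ref{lem:finite} to them, and adding arbitrary pushes to equalize their number, we get a barrier for every descendant of an even vertex after a bounded number of pushes.

The descendants of each odd vertex now form a run of bounded length. Extend each run by one edge at either end. These subchains are edge-disjoint, and up to translation there are finitely many of them. A second application of Lemma \ref{lem:finite} completes the proof.
\end{proof}

\subsection{The arc}

\begin{prop}\label{prop:arc}
If $\Gamma$ satisfies \tri\ and has an atom, then $\bdM A$ contains an arc.
\end{prop}

\begin{proof}
By Lemma \ref{lem:finite} there is a barrier $b$ with letters in $\Lambda$. Let $t$ be its type, and let $q\notin\St t$ be one of its letters. Let $\sigma$ be the finite chain
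\[
t,\ 1,\ q,\ qt,\ \dots,\ qtb
\]
consisting of $t$ followed by the prefixes of $qtb$. Extend $\sigma$ to a bi-infinite chain, and apply Proposition \ref{prop:uniform} repeatedly.

Let $B$ be the compact space of infinite lines of descent starting in $\sigma$. For $\beta\in B$, let $\rho_\beta$ be the ray spelled by the positive word for its starting vertex, followed by the appended words. There is $L$ such that every subword of length $L$ of every $\rho_\beta$ is a barrier. By Proposition \ref{prop:morse}, $\beta\mapsto[\rho_\beta]$ is a continuous map from $B$ to a single stratum $\bdM^NA$.

Divide $[0,1]$ into equal closed intervals, one for each vertex of $\sigma$ in order. Inductively, divide the interval of each vertex equally among its children, in order. Let $Z\subset[0,1]\times B$ be the set of pairs $(\tau,\beta)$ such that $\tau$ lies in the interval of every vertex of $\beta$. Then $Z$ is compact and projects onto both factors.

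If $(\tau,\beta)$ and $(\tau,\beta')$ lie in $Z$, then in every generation the vertices of $\beta$ and $\beta'$ are equal or consecutive. So $[\rho_\beta]=[\rho_{\beta'}]$ by (M2). Since $Z\to[0,1]$ is a quotient map, we obtain a path in $\bdM^NA$ passing through every $[\rho_\beta]$.

In $\T_t$, a word beginning with $t$ leaves the base vertex along the edge $A_{\Lk t}$. A word beginning with $qtb$ leaves along the different edge $qA_{\Lk t}$. The two geodesics share no edge, so Lemma \ref{lem:distinct} shows that our path is not constant. A non-constant path in a Hausdorff space contains an arc in its image, and (M4) finishes the proof.
\end{proof}

\section{Graphs Without Atoms}\label{sec:noatom}

We now drop the assumption \tri\ until the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:wide}
Let $F$ be wide. For every gauge $N$ and every $r$, there is $R$ such that any two points of an $N$-Morse geodesic lying within $r$ of a common coset of $A_F$ are at distance at most $R$.
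\end{lemma}

\begin{proof}
This is clear if $F$ is empty. Otherwise we may assume that $F$ is spherical or reducible, with at least two elements. If there were no such $R$, then (A2) and (M1) would give arbitrarily long uniformly Morse geodesics in $A_F$, and hence a Morse line in $A_F$. But $A_F$ either is a product of two infinite groups, or has a central element of infinite order and is not virtually cyclic. The asymptotic cones of such groups have no cut points \cite{DS}, so these groups contain no Morse line \cite{DMS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disconnected}]
For non-empty $\Lambda\subset S$, let $\partial_\Lambda\subset\bdM A$ be the set of points represented by a ray from $1$ in $A_\Lambda$. We show by induction on $|\Lambda|$ that $\partial_\Lambda$ is totally disconnected. If $|\Lambda|=1$, it is a discrete set of at most two points. If $\Lambda$ is wide, it is empty by Lemma \ref{lem:wide}.

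Otherwise, since $\Lambda$ is not an atom, there is a splitting
\[
A_\Lambda=A_{\Lambda_1}*_{A_F}A_{\Lambda_2}
\]
with $F$ wide and $\Lambda_1,\Lambda_2\subsetneq\Lambda$. Let $\T$ be its Bass--Serre tree. Each edge of $\T$ is a coset $E$ of $A_F$, whose complement in the Cayley graph of $A_\Lambda$ is divided into two sides. By Lemma \ref{lem:wide}, a Morse ray in $A_\Lambda$ eventually stays on one side, and this side depends only on its asymptotic class. Thus $E$ partitions $\partial_\Lambda$ into two sets.

Both sets are closed in $\bdM A$. To see this, let $\rho_k\to\rho$ be $N$-Morse rays from $1$, with all $[\rho_k]$ in one of the sets. Choose representatives $\rho_k'$ in $A_\Lambda$. By (M1) and (M3), they are uniformly Morse and subconverge to a ray $\rho'$ in $A_\Lambda$ asymptotic to $\rho$. By Lemma \ref{lem:wide}, there is a single time after which every $\rho_k'$ lies on the given side. The same is then true of $\rho'$.

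Let $Y\subset\partial_\Lambda$ be connected and non-empty. Then $Y$ lies on one side of each edge. By (A2), a geodesic ray in $A_\Lambda$ determines a geodesic in $\T$, which either converges to an end or stops at a vertex. This end or vertex must therefore be the same for all points of $Y$.

In the case of a vertex, $Y$ lies in a translate of $\partial_{\Lambda_1}$ or $\partial_{\Lambda_2}$, and is a point by induction. In the case of an end, two rays representing points of $Y$ both meet infinitely many distinct cosets $E_k$ of $A_F$. If the rays were not asymptotic, then by (M2) the geodesics joining them inside the convex sets $E_k$ would all meet a fixed ball. This is impossible, because the $E_k$ are disjoint and the ball is finite. Hence $Y$ is a point.
\end{proof}

\begin{lemma}\label{lem:cantor}
If $\Gamma$ satisfies \tri, $|S|\geq2$, and $S$ is not wide, then $\bdM A$ contains a Cantor space.
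\end{lemma}

\begin{proof}
For all $x$ and $g$ we have $F_x(g)\neq S$. A letter outside $F_x(g)$ is inadmissible at $g$, unless it leads from rank one to rank two. So from any point we can read an $x$-inadmissible letter within two steps. We can therefore build an infinite positive word in which every letter occurs infinitely often, and which has infinitely many $x$-inadmissible letters for every $x$. By Proposition \ref{prop:dichotomy}, it contains a barrier $b$.

Let $t$ be the type of $b$, and choose $q\notin\St t$. By Proposition \ref{prop:morse}, the infinite concatenations of the words $qtb$ and $q^2tb$ are uniformly Morse. Two concatenations that first use different words after a prefix $u$ leave the vertex $uA_{S-t}$ of $\T_t$ along the distinct edges $uqA_{\Lk t}$ and $uq^2A_{\Lk t}$. By Lemma \ref{lem:distinct} they are not asymptotic. This gives a continuous injection of a Cantor space into a stratum, and (M4) applies.
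\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A graph with no edges, or with wide vertex set, has no atom. So the four conditions on $\Gamma$ are exclusive and exhaustive. Case (1) follows from Lemma \ref{lem:wide}. In case (2), $A$ is a non-abelian free group. Case (4) is Proposition \ref{prop:arc}.

In case (3), $\bdM A$ is totally disconnected by Theorem \ref{thm:disconnected}, and contains a Cantor space by Lemma \ref{lem:cantor}. Artin groups of FC type are Helly \cite{HO}, and hence act geometrically on proper injective spaces \cite{CCGHO}. In injective spaces, being Morse is quantitatively equivalent to being strongly contracting \cite{SZ}. As in \cite{CS}, it follows that $\bdM A$ is $\sigma$-compact. Finally, $A$ contains $\mathbb Z^2$ because $\Gamma$ has an edge. Theorem \ref{thm:ccs} now shows that $\bdM A$ is an $\omega$-Cantor space.
\end{proof}

\section{Applications}\label{sec:app}

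\subsection{Examples}

Taking $F=\{q\}\cup\{q\}^\perp$ in Lemma \ref{lem:dominate} shows that every vertex of an atom lies on a large edge of that atom. In particular, the graph of a right-angled Artin group has no atom. The criterion is also easy to apply in the following cases.

\begin{cor}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is a cycle of length at least four, then $\bdM A$ is totally disconnected if and only if two consecutive edges are labeled $2$.
\item If $\Gamma$ is triangle-free and all its edges are large, then $\bdM A$ is totally disconnected if and only if $\Gamma$ is a forest.
\end{enumerate}
\end{cor}

\begin{proof}
An atom cannot span a tree, since an edge is wide and a larger tree has a cut vertex. If no two edges labeled $2$ meet, then the non-empty wide sets of a triangle-free graph are its non-isolated vertices and its edges. Every induced cycle is then an atom. This proves (2) and one direction of (1). If a vertex of a cycle lies on two edges labeled $2$, then its neighbors form a wide set that separates the cycle.
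\end{proof}

Being an atom depends on the ambient graph. A pentagon with all labels $3$ is an atom. Now join a new vertex, by edges labeled $2$, to two non-adjacent vertices of the pentagon. The resulting graph has no atom, so its Artin group has an $\omega$-Cantor space as its Morse boundary.

\subsection{Stable subgroups and quasi-isometries}

\begin{cor}
If $\Gamma$ is any labeled graph with no atom, then every stable subgroup of $A$ is virtually free.
\end{cor}

\begin{proof}
A stable subgroup is hyperbolic, and its Gromov boundary embeds in $\bdM A$ \cite{CH}. By Theorem \ref{thm:disconnected}, this boundary is totally disconnected.
\end{proof}

Since the Morse boundary is a quasi-isometry invariant, we also obtain the following.

\begin{cor}
Among graphs satisfying \tri, the existence of an atom is a quasi-isometry invariant of the Artin group. If such a graph has an atom, then its Artin group is not quasi-isometric to any right-angled Artin group.
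\end{cor}

\section{Discussion of Other Artin Groups}\label{sec:discuss}

Theorem \ref{thm:disconnected} holds for all Artin groups, but we have proved its converse only under \tri. That hypothesis has two roles. It makes the Deligne cube complex $\operatorname{CAT}(0)$, and it reduces the local computations of Sections \ref{sec:nobarrier} and \ref{sec:arc} to Artin groups on two generators.

Outside FC type a different Morse criterion is needed. For instance, if $\Gamma$ is a triangle with three large edges, then it is an atom, but no word has a switch.

\begin{question}
Does the Morse boundary of an arbitrary Artin group contain an arc whenever its defining graph has an atom?
\end{question}

\begin{thebibliography}{CCGHO}

\bibitem[AS]{AS} K. Appel and P. Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. 72 (1983).

\bibitem[Beh]{Beh} J. Behrstock, \emph{A counterexample to questions about boundaries, stability, and commensurability}, arXiv:1705.03984.

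\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BP]{BP} M. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic subgroups are parabolic}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[CCGHO]{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, and D. Osajda, \emph{Helly groups}, Geom. Topol. 29 (2025).

\bibitem[CCS]{CCS} R. Charney, M. Cordes, and A. Sisto, \emph{Complete topological descriptions of certain Morse boundaries}, arXiv:1908.03542.

\bibitem[CD]{CD} R. Charney and M. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995).

\bibitem[CH]{CH} M. Cordes and D. Hume, \emph{Stability and the Morse boundary}, J. Lond. Math. Soc. 95 (2017).

\bibitem[Cha]{Cha} R. Charney, \emph{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. 10 (2000).

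\bibitem[CL]{CL} M. Cordes and I. Levcovitz, \emph{Connectivity of Coxeter group Morse boundaries}, arXiv:2503.14085.

\bibitem[Cor]{Cor} M. Cordes, \emph{Morse boundaries of proper geodesic metric spaces}, Groups Geom. Dyn. 11 (2017).

\bibitem[CP]{CP} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem[CS]{CS} R. Charney and H. Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).

\bibitem[DMS]{DMS} C. Dru\c{t}u, S. Mozes, and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[DS]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[FK]{FK} E. Fioravanti and A. Karrer, \emph{Connected components of Morse boundaries of graphs of groups}, Pacific J. Math. 317 (2022).

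\bibitem[HO]{HO} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021).

\bibitem[Kar]{Kar} A. Karrer, \emph{Right-angled Coxeter groups with totally disconnected Morse boundaries}, arXiv:2105.04029.

\bibitem[Lek]{Lek} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[MRT]{MRT} M. Mihalik, K. Ruane, and S. Tschantz, \emph{Local connectivity of right-angled Coxeter group boundaries}, J. Group Theory 10 (2007).

\bibitem[MV]{MV} J. Meier and L. VanWyk, \emph{The Bieri--Neumann--Strebel invariants for graph groups}, Proc. Lond. Math. Soc. 71 (1995).

\bibitem[MW]{MW} R. Morris-Wright, \emph{Parabolic subgroups in FC-type Artin groups}, J. Pure Appl. Algebra 225 (2021).

\bibitem[Par]{Par} L. Paris, \emph{Artin monoids inject in their groups}, Comment. Math. Helv. 77 (2002).

\bibitem[SZ]{SZ} A. Sisto and A. Zalloum, \emph{Morse subsets of injective spaces are strongly contracting}, arXiv:2208.13859.

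\end{thebibliography}

\end{document}
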